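\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem~\ref{th:main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\cH}{\mathbf{H}}
\newcommand{\cL}{\mathbf{L}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\lin}{\multimap}
\newcommand{\Dcpo}{\mathbf{Dcpo}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textit{#1.}}

\title[Quantum circuits, linear logic and double duals]{Quantum circuits, linear logic and double duals: \\ a short proof of the EWire embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rennela and Staton showed that every model of the circuit language EWire over a locally presentable base embeds in a linear/non-linear model. We give a short proof that uses only limits. The tensor product of the linear category and the left adjoint into it both come from one intersection of subobjects in a double dual. This replaces Day convolution, the transfinite construction of a reflection, and Day's reflection theorem. The base need only be complete and well-powered, so dcpo's are covered. An example shows that the theorem fails if nothing is assumed about the base.
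\end{abstract}

\maketitle

\section*{Introduction}

Quantum programs are often written in two layers. Circuits are first order and use their wires linearly, while the host program that assembles them is higher order and copies data freely. In the EWire models of Rennela and Staton~\cite{RS}, circuits form a symmetric monoidal category $\cC$ enriched in a cartesian closed category $\cH$ of host programs. A type $h$ shared by the two layers appears in $\cC$ as the copower $h\odot I$ of the unit. For example, when $\cH$ is the category of sets, the type of bits is $2\odot I=I+I$, and a circuit controlled by a bit amounts to a pair of circuits.

Benton's linear/non-linear (LNL) models~\cite{Benton} offer more: they have linear function types, and copowers by every host type. The main theorem of~\cite{RS} says that these can be added without changing the circuits. We prove it in the following form.

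\begin{introthm}[paraphrased]
Every small EWire model with a complete, well-powered base embeds in an LNL-EWire model over the same base.
\end{introthm}

\subsection*{Tensor products and double duals}
Presheaves on $\cC$ supply function types, but the Yoneda embedding $\y$ loses copowers: $\y(I+I)$ is not $\y I+\y I$. The proof in~\cite{RS} deals with this in three stages, each resting on a substantial theorem. It gives presheaves a tensor product by Day convolution~\cite{Day70}. It reflects them onto the power-preserving presheaves by the transfinite methods of~\cite[Ch.~6]{Kelly}. It then carries the tensor product across the reflection by Day's reflection theorem~\cite{Day72}.

We use none of the three. In linear algebra, $P\otimes Q$ can be defined as the span of the pure tensors in the dual of the space of bilinear forms (cf.~\cite{Halmos}). We do the same for a list $\Gamma$ of presheaves, with the representables in the role of the scalars. Inside
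\[
\prod_{B\in\cC}\big((\Gamma\lin\y B)\lin\y B\big)
\]
we take the least subobject of a suitable kind that contains the pure tensors (Lemma~\ref{lem:key}). For $\Gamma=(X,Y)$ this is $X\otimes Y$, and for $\Gamma=(h\times\y I)$ it is the copower $h\odot I$. The copowers already in $\cC$ survive because the representables recognize them. Besides limits, the proof needs only the Yoneda lemma, coherence, and the usual criterion for an adjunction to be monoidal.

\subsection*{Hypotheses on the base}
Theorem~4.5 of~\cite{RS} is displayed without hypotheses. However, the introduction of that paper and the lemma on which the proof rests both assume a locally presentable base, and the conclusion itself forces $\cC$ to be small. Locally presentable categories are complete and well-powered~\cite[Ch.~1]{AR}, so Theorem~\ref{th:main} contains that result. It also applies to dcpo's, which are not locally presentable. Some hypothesis is necessary: the statement is false over finite sets (Proposition~\ref{prop:finset}).

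\myparagraph{Relation to previous work}
Intersecting subobjects to obtain a universal arrow is the idea behind Freyd's special adjoint functor theorem~\cite{Freyd}. Lemma~\ref{lem:key} is a many-variable form of the reflections constructed by Day~\cite{Day74} and by Cassidy, H\'ebert and Kelly~\cite[Thm.~3.3]{CHK}. Its closest relative is Lucyshyn-Wright's completion of an object inside its double dual~\cite{LW}. Monoidal completions by way of convolution and reflection go back to Day~\cite{Day73}. More recently, Fu, Kishida, Ross and Selinger~\cite{FKRS} and Neves and Salgado~\cite{NS} have built the reflection onto product-preserving presheaves syntactically, over sets and over generalized metric spaces respectively.

Our multimaps are the maps that Day convolution classifies (see also~\cite{Shulman}), and the passage from universal multimaps to a monoidal structure is due to Lambek~\cite{Lambek} and Hermida~\cite{Hermida}. The contribution here is to run the intersection argument on lists, before any tensor product of presheaves exists. One lemma then does the work of all three stages.

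\section{Models of circuits and of linear logic}\label{sec:models}

We follow~\cite{Kelly} for enriched categories, and write $Y^X$ for exponentials in $\cH$. A \emph{copower} is an object $h\odot A$ with a map $h\to\cC(A,h\odot A)$ that induces isomorphisms $\cC(h\odot A,B)\cong\cC(A,B)^h$.

\begin{defi}[\cite{RS}]
An \emph{EWire model} $(\cC,\cH,\cH_0,T)$ consists of:
\begin{enumerate}
\item a cartesian closed category $\cH$, a strong monad $T$ on it, and a small full subcategory $j:\cH_0\subseteq\cH$;
\item a symmetric monoidal $\cH$-category $\cC$ having copowers by objects of $\cH_0$, which are preserved by each functor $c\otimes-$;
\item a morphism of enriched relative monads $\mathrm{run}:\cC(I,J-)\to Tj$, where $Jh=h\odot I$.
\end{enumerate}
\end{defi}

Write $\iota_h:h\to\cC(I,Jh)$ for the map exhibiting $Jh$ as a copower. The relative monad in (3) is the one induced by the relative adjunction $\cC(Jh,B)\cong\cC(I,B)^h$, whose unit is $\iota$. By (2), composition with $c\otimes\iota_h$ gives an isomorphism
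\begin{equation}\label{eq:copower}
\cC(c\otimes Jh,B)\ \longrightarrow\ \cC(c\otimes I,B)^h
\qquad(c,B\in\cC,\ h\in\cH_0).
\end{equation}

\begin{defi}[\cite{Benton,RS}]
An \emph{LNL model} is a symmetric monoidal adjunction $F\dashv G:\cL\to\cH$, where $\cL$ is symmetric monoidal closed and $\cH$ is cartesian closed. An \emph{LNL-EWire model} $(\cL,\cH,\cL_0,\cH_0,F,G)$ has in addition a small symmetric monoidal full subcategory $\cL_0\subseteq\cL$ and a small full subcategory $\cH_0\subseteq\cH$, with $F(\cH_0)\subseteq\cL_0$.
\end{defi}

In such a model, $\cL$ and $\cL_0$ are enriched in $\cH$ by the hom-objects $G(X\lin Y)$.

To recognize LNL models we use doctrinal adjunction~\cite{Kelly74}. Suppose that $F\dashv G$, that $G$ is lax symmetric monoidal, and that the mates $F(h\times k)\to Fh\otimes Fk$ and $F1\to I$ of its structure maps are invertible. Then their inverses make $F\dashv G$ a symmetric monoidal adjunction.

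\section{Multimaps between presheaves}\label{sec:multi}

Let $\cH$ be a complete, well-powered cartesian closed category, and let $\cC$ be a small symmetric monoidal $\cH$-category. By coherence, we omit brackets from tensor products in $\cC$.

\subsection{Preliminaries}\leavevmode

\myparagraph{Presheaves}
A \emph{presheaf} is an $\cH$-functor $\cC^{\mathrm{op}}\to\cH$. Examples are $\y B=\cC(-,B)$ and, for a presheaf $P$ and $h\in\cH$, the presheaf $h\times P:c\mapsto h\times Pc$. Small limits of presheaves are computed pointwise. In particular kernel pairs are, so a monomorphism has monic components. A subobject is determined by these components, and hence each presheaf has only a set of subobjects.

\myparagraph{Multimaps}
For a presheaf $Q$ and a list of presheaves $\Gamma=(P_1,\dots,P_n)$, where $n\ge0$, form the enriched end
\[
M(\Gamma;Q)=\int_{c_1,\dots,c_n}Q(c_1\otimes\dots\otimes c_n)^{P_1c_1\times\dots\times P_nc_n}.
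\]
A map $h\to M(\Gamma;Q)$ is thus a family
\[
h\times P_1c_1\times\dots\times P_nc_n\ \longrightarrow\ Q(c_1\otimes\dots\otimes c_n),
\]
$\cH$-natural in each $c_i$. When $h=1$ we call it a \emph{multimap} $\Gamma\to Q$. Note that $M(P;Q)$ is the usual hom-object of presheaves, and that $M(\,;Q)=Q(I)$.

A family with values in $P_i(d_1\otimes\dots\otimes d_m)$ can be substituted into the $i$th argument of another: put $c_i=d_1\otimes\dots\otimes d_m$ and compose. Parameters $h$ are carried along, so substitution is a map between the objects $M(\Gamma;Q)$. Arguments can also be permuted, using the symmetries of $\cH$ and $\cC$. These operations obey the usual laws of substitution (those of a symmetric $\cH$-multicategory), by associativity of composition in $\cH$ and coherence in $\cC$.

\myparagraph{Currying}
Define a presheaf $\Gamma\lin Q$ by $(\Gamma\lin Q)(c)=M(\Gamma;Q(c\otimes-))$. The projections of the end give an evaluation multimap $(\Gamma\lin Q,\Gamma)\to Q$. We need three facts.
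\begin{enumerate}
\item[(M1)] Evaluation at identities gives $M(\y c_1,\dots,\y c_n;Q)\cong Q(c_1\otimes\dots\otimes c_n)$.
\item[(M2)] Substitution into the evaluation multimap gives $M(\Delta;\Gamma\lin Q)\cong M(\Delta,\Gamma;Q)$.
\item[(M3)] $M(\Gamma;-)$ preserves limits, and $M(\Gamma,h\times P;Q)\cong M(\Gamma,P;Q)^h$.
\end{enumerate}
The first is the Yoneda lemma in each variable. The other two hold because the functors $(-)^h$, limits and ends commute with one another, and an iterated end is an end in all its variables~\cite[Ch.~2--3]{Kelly}.

We write multimaps as terms, such as $f(x,\gamma)$, where $\gamma$ is a string of variables of types $\Gamma$. Nesting denotes substitution and $\lambda$ denotes (M2). This is only notation, and assumes nothing about the points of objects of $\cH$.

\subsection{Universal multimaps and local presheaves}

\begin{defi}
A multimap $s:\Gamma\to P$ is \emph{orthogonal} to a presheaf $Q$ if, for every list $\Delta$, substitution of $s$ is an isomorphism
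\begin{equation}\label{eq:orth}
M(\Delta,P;Q)\ \longrightarrow\ M(\Delta,\Gamma;Q).
\end{equation}
A multimap is \emph{universal} if it is orthogonal to every $\y B$. A presheaf is \emph{local} if every universal multimap is orthogonal to it.
\end{defi}

By (M2), the map~\eqref{eq:orth} is obtained by applying $M(\Delta;-)$ to the morphism $(P\lin Q)\to(\Gamma\lin Q)$ induced by $s$. So $s$ is orthogonal to $Q$ as soon as this morphism is invertible. By (M1) and the ordinary Yoneda lemma respectively, either of the following tests suffices.
\begin{enumerate}
\item[(a)] The map~\eqref{eq:orth} is invertible for $\Delta=(\y c)$, for every $c\in\cC$.
\item[(b)] For every presheaf $X$ and multimap $f:(X,\Gamma)\to Q$, there is a unique multimap $g:(X,P)\to Q$ with $g(x,s(\gamma))=f(x,\gamma)$.
\end{enumerate}

\begin{lem}\label{lem:closure}
Universal multimaps include the identities, and are closed under permutation and under substitution into one another. Local presheaves include the representables, and are closed under limits and under each $\Theta\lin-$.
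\end{lem}

\begin{proof}
Up to permutation, the map~\eqref{eq:orth} for a substitution of one multimap into another is the composite of a map~\eqref{eq:orth} for each of them. Representables are local by definition, and limits of local presheaves are local by (M3). By (M2), the map~\eqref{eq:orth} for $\Theta\lin Q$ and $\Delta$ is the map~\eqref{eq:orth} for $Q$ and the list $(\Theta,\Delta)$.
\end{proof}

\section{Embedding in a linear/non-linear model}\label{sec:embedding}

\begin{thm}\label{th:main}
Let $(\cC,\cH,\cH_0,T)$ be an EWire model in which $\cC$ is small and $\cH$ is complete and well-powered. Then there is an LNL-EWire model $(\cL,\cH,\cL_0,\cH_0,F,G)$ with $\cL_0=\cC$ as symmetric monoidal $\cH$-categories, with $Fj=J$, and with a morphism of enriched relative monads $GFj\to Tj$.
\end{thm}

We first prove the lemma that supplies the new tensor products and copowers.

\begin{lem}\label{lem:key}
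Every list $\Gamma$ of presheaves has a universal multimap $\eta:\Gamma\to\overline\Gamma$ with $\overline\Gamma$ local.
\end{lem}

\begin{proof}
Consider the double dual and the multimap into it,
\[
D=\prod_{B\in\cC}\big((\Gamma\lin\y B)\lin\y B\big),
\qquad e:\Gamma\to D,\qquad e(\gamma)_B=\lambda k.\,k(\gamma).
\]
By Lemma~\ref{lem:closure}, $D$ is local. Let $\overline\Gamma$ be the intersection of all the local subobjects of $D$ through which $e$ factors. This is a small limit of local presheaves, so it is local. By (M3), $e$ factors through a multimap $\eta:\Gamma\to\overline\Gamma$.

We apply test (b) to $f:(X,\Gamma)\to\y B$. Define $g:(X,\overline\Gamma)\to\y B$ by
\[
g(x,t)=t_B\big(\lambda\gamma.\,f(x,\gamma)\big).
\]
Then $g(x,\eta(\gamma))=f(x,\gamma)$. If $g'$ satisfies the same equation, then $g$ and $g'$ curry to two morphisms $\overline\Gamma\rightrightarrows(X\lin\y B)$ that agree on $\eta$. Their equalizer is local by Lemma~\ref{lem:closure}, and by (M3) it is a subobject of $D$ through which $e$ factors. It is therefore all of $\overline\Gamma$, and $g=g'$.
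\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\cL$ be the $\cH$-category of local presheaves, with $\cL(X,Y)=M(X;Y)$. By (M1), $\y$ embeds $\cC$ fully in $\cL$. We identify $\cC$ with its image $\cL_0$, keeping a separate copy of $\y A$ for each object $A$. If $s:\Gamma\to X$ is universal and $X$ is local, then substitution of $s$ gives
\begin{equation}\label{eq:univ}
\cL(X,Z)\cong M(\Gamma;Z)\qquad(Z\in\cL).
\end{equation}
Hence a map out of $X$ is determined by its composite with $s$, and any two universal multimaps from $\Gamma$ to local presheaves differ by a unique isomorphism.

\myparagraph{Choice of universal multimaps}
The identity of $I$, the tensor product of morphisms of $\cC$, and composition with $\iota_h$ define multimaps
\[
u:(\,)\to\y I,\qquad
\tau:(\y A,\y A')\to\y(A\otimes A'),\qquad
\kappa_h:h\times\y I\to\y Jh\quad(h\in\cH_0).
\]
These are universal by test (a). Indeed, take $\Delta=(\y c)$ and $Q=\y B$. By (M1) and (M3), the map~\eqref{eq:orth} is induced by a unitor of $\cC$ for $u$, is induced by an associator for $\tau$, and is the isomorphism~\eqref{eq:copower} for $\kappa_h$. Using Lemma~\ref{lem:key} in the remaining cases, extend these choices to universal multimaps with local codomains,
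\[
\tau:(X,Y)\to X\otimes Y,\qquad\kappa_h:h\times\y I\to Fh,
\]
for all $X,Y\in\cL$ and all $h\in\cH$.

\myparagraph{The monoidal closed structure}
We argue as for the tensor product of modules. By~\eqref{eq:univ}, the equation $(f\otimes g)(\tau(x,y))=\tau(fx,gy)$ defines a map
\[
\cL(X,X')\times\cL(Y,Y')\to\cL(X\otimes Y,X'\otimes Y').
\]
Let $W$ be an expression built by $\otimes$ from copies of $I$ and from $X_1,\dots,X_n$, each used once and in any order. Nesting $\tau$ and $u$ gives a multimap $\tau_W:(X_1,\dots,X_n)\to W$, which is universal by Lemma~\ref{lem:closure}. Any two such expressions are therefore related by a unique isomorphism commuting with these multimaps. This defines the associator, the unitors and the symmetry.

Functoriality, $\cH$-naturality and the coherence axioms each equate two maps out of some $W$. They hold by~\eqref{eq:univ}, because the defining equations make the two sides agree on $\tau_W$. The tensor product and constraints of $\cC$ satisfy the same defining equations, by their functoriality and naturality. So the structure on $\cL$ restricts to the given one on $\cC$. Finally, $Y\lin Z$ is local whenever $Z$ is, and
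\[
\cL(X\otimes Y,Z)\cong M(X,Y;Z)\cong\cL(X,Y\lin Z),
\]
so $\cL$ is closed.

\myparagraph{The adjunction}
Put $GX=M(\,;X)=X(I)$. By~\eqref{eq:univ}, (M3) and (M1),
\[
\cL(Fh,X)\cong M(h\times\y I;X)\cong(GX)^h,
\]
$\cH$-naturally in $X$. So $F$ extends to an $\cH$-left adjoint of $G$. The unit $h\to GFh$ is $\kappa_h$ evaluated at the identity of $I$. It equals $\iota_h$ when $h\in\cH_0$, and we write $\iota_h$ for it in general.

Substituting nullary multimaps into $\tau$ gives $m:GX\times GY\to G(X\otimes Y)$. Together with $u:1\to GI$, this makes $G$ lax symmetric monoidal, since the axioms are instances of the equations defining the constraints of $\cL$. The multimap $\tau(\kappa_h,\kappa_k)$ is universal, so
\[
\cL(Fh\otimes Fk,X)\cong M(h\times\y I,k\times\y I;X)\cong(GX)^{h\times k}\cong\cL(F(h\times k),X).
\]
The first two isomorphisms together send $f$ to $Gf\circ m\circ(\iota_h\times\iota_k)$. The whole chain is therefore composition with the mate $F(h\times k)\to Fh\otimes Fk$, which is thus invertible. Likewise $\cL(I,X)\cong GX\cong\cL(F1,X)$ shows that the mate $F1\to I$ is invertible. By doctrinal adjunction we have an LNL model. Since $Fh=Jh$ lies in $\cL_0$ for $h\in\cH_0$, it is an LNL-EWire model.

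\myparagraph{The enrichment and the relative monad}
By (M2), $G(X\lin Y)=M(\,;X\lin Y)\cong\cL(X,Y)$. In the enrichment induced by $G$, composition and tensor product are obtained by substituting nullary multimaps for $f$ and $g$ in $\lambda x.\,g(fx)$ and in the equation $(f\otimes g)(\tau(x,y))=\tau(fx,gy)$. These are the composition and tensor product of $\cL$. So the induced enrichment of $\cL_0$ is the given enrichment of $\cC$.

Lastly, $G$ restricts to $\cC(I,-)$ on $\cC$, while on $\cH_0$ we have $Fh=Jh$ with unit $\iota_h$. Thus $F\dashv G$ restricts to the relative adjunction of the EWire model. It follows that $Fj=J$ and that $GFj=\cC(I,J-)$ as enriched relative monads, and $\mathrm{run}$ is the required morphism.
\end{proof}

The computation for $\kappa_h$ also shows that $h\times\y A\to\y(h\odot A)$ is universal for $h\in\cH_0$ and $A\in\cC$. So local presheaves send these copowers to powers, and $\cL$ lies inside the category used in~\cite{RS}. We do not claim that the two are equal, or that $\cL$ is a free cocompletion; the embedding theorem asks for neither.

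\section{Example bases: dcpo's and finite sets}\label{sec:bases}

The category $\Dcpo$ is complete and cartesian closed~\cite{AJ}. It is well-powered because its monomorphisms are injective. So Theorem~\ref{th:main} applies to the dcpo-enriched models of finite-dimensional C*-algebras in~\cite[\S3]{RS}, after passing to a skeleton.

This case is not covered by local presentability. For each infinite regular cardinal $\lambda$, the ordinal $\lambda+1$ is the colimit in $\Dcpo$ of the chain of ordinals $\alpha+1$ with $\alpha<\lambda$, and its top element lies in none of them. Hence the one-point dcpo is not $\lambda$-presentable for any $\lambda$.

On the other hand, cartesian closure alone is not enough.

\begin{prop}\label{prop:finset}
There is an EWire model with $\cC$ small and $\cH=\FinSet$ such that $\cC$ is not a symmetric monoidal subcategory of the linear category of any LNL model over $\FinSet$.
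\end{prop}

\begin{proof}
The objects of $\cC$ are the monomials in commuting letters $x,a,b,o$ and $w_n,z_n$ ($n\in\mathbb N$). A monomial is \emph{live} if it divides one of $w_nx$, $w_naz_n$, $bz_n$ or $o$, and is \emph{dead} otherwise. A \emph{step} turns one live monomial into another by rewriting a factor with one of the rules
\[
r_n:x\to az_n,\qquad f_n:w_na\to b,\qquad v_n:bz_n\to o.
\]
The morphisms $p\to q$ are a formal zero and the paths of steps from $p$ to $q$, including the empty path if $p=q$ is live. Composition is concatenation, with zero absorbing; the identity of a dead monomial is zero. The only non-empty paths are $r_n$, $f_n$ and the segments of $w_nx\to w_naz_n\to bz_n\to o$. So every hom-set has at most two elements.

To tensor a path with a monomial, multiply each of its terms by that monomial, and return zero if a dead term appears. Zero is sent to zero. This is an action by functors, because multiples of dead monomials are dead. The interchange law is immediate when one of the two morphisms is zero or an empty path. Otherwise both sources contain one of $x,a,b$, so their product is dead and both sides of the law are zero. Thus $\cC$ is strict symmetric monoidal, with identity symmetries. It forms an EWire model with $\cH_0=\{1\}$ and $T$ the identity monad.

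Suppose that $\cC\subseteq\cL$ in an LNL model over $\FinSet$. The morphisms $X\to Y$ of $\cL$ correspond to morphisms $F1\to(X\lin Y)$, and so to elements of $G(X\lin Y)$. Hence there are finitely many. Now consider the combs (cf.~\cite{HC})
\[
\phi_n:\ (a\lin b)\otimes x\xrightarrow{\ 1\otimes r_n\ }(a\lin b)\otimes a\otimes z_n
\xrightarrow{\ \mathrm{ev}\otimes1\ }b\otimes z_n\xrightarrow{\ v_n\ }o.
\]
Let $\hat f_k:w_k\to(a\lin b)$ be the transpose of $f_k$. Then
\[
\phi_n\circ(\hat f_k\otimes x)=v_n\circ(f_k\otimes z_n)\circ(w_k\otimes r_n).
\]
This morphism of $\cC$ passes through $w_kaz_n$, and is non-zero exactly when $k=n$. So the $\phi_n$ are pairwise distinct, a contradiction.
\end{proof}

\subsection*{Summary}
Section~\ref{sec:multi} set up multimaps of presheaves using limits alone. In Section~\ref{sec:embedding}, one intersection in a double dual represented these multimaps, and so produced both the tensor product and the left adjoint of an LNL-EWire model. Section~\ref{sec:bases} showed that the construction works over dcpo's, and that the theorem fails over finite sets.

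\end{document}
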